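# Time-dependent mediators in survival analysis: Direct and indirect effects from sparse and noisy measurements

Claude

*Autonomous unpublished manuscript*

## Abstract

We study direct and indirect effects on survival when the mediator develops in continuous time and is seen only at a few visits, with error. Aalen et al. (2020) derived product formulas for these effects under an additive hazards model. They assumed no treatment–mediator interaction, a linear model for the mediator, a mediator that is constant between visits, and exact measurements. We remove all four restrictions. When visits occur at random times, the direct effect is the average among survivors of an explicit product over their measurements. It can be estimated at rate $n^{-1/2}$ without a model for the mediator or the distribution of the errors. We also determine exactly which visit schedules identify the effects: without interaction, with interaction, and with no hazard model at all. A fixed grid of visits never does. Poisson visits do, even if their rate is unknown and depends on the unobserved mediator.

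## 1 Introduction

Mediation analysis asks how much of a treatment effect is carried by an intermediate variable. The natural effects of Robins and Greenland (1992) and Pearl (2001) are awkward for survival outcomes, because the mediator ceases to exist at death. Didelez (2019), building on Robins and Richardson (2011), instead splits the treatment into a component acting on the mediator and a component acting directly on survival.

Aalen et al. (2020) combined this idea with the additive hazards model and a sequential linear model for the mediator. They showed that the indirect effect on the hazard is a product of two regression coefficients. This gives a causal meaning to dynamic path analysis (Fosen et al., 2006; Strohmaier et al., 2015). They also noted that a real mediator changes between visits, proposed a tentative correction for measurement error, and conjectured that interactions could be accommodated.

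Related work falls into two groups. The first takes the recorded values to be the mediator. Vansteelandt et al. (2019) allow time-varying confounders in this setting, and Denz and Timmesfeld (2026) study the difference method by simulation. Closest to our starting point are Mogensen et al. (2023), who let the hazard depend on the whole recorded history, with treatment entering through an added term. They observe that discrete measurement may understate the indirect effect. The second group treats the mediator as a latent process and supplies a model for it, through functional principal components (Zeng et al., 2021) or mixed effects (Zheng and Liu, 2022; Le Bourdonnec et al., 2024). In hazard regression with sparse covariates, kernel weighting avoids such a model but converges more slowly than $n^{-1/2}$ (Cao et al., 2015; Sun et al., 2022).

The aim of this paper is to settle when a model for the latent mediator can be dispensed with. We extend the product formula to arbitrary mediator processes and to interactions (Theorem 1), and express it exactly in terms of sparse, noisy measurements (Theorem 2). We give necessary and sufficient conditions on the visit schedule for identification (Theorem 3), and treat informative visits (Theorem 4). Finally, we construct an explicit $\sqrt n$-consistent estimator (Theorem 5). Theorem 1 is elementary and serves as preparation. To our knowledge, Theorems 2–5 are new.

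Several of our tools come from other fields. The main one is the Poisson estimator of the exponential of an integral, used in the simulation of diffusions (Beskos et al., 2006). We combine it with inverse intensity weighting (Lin et al., 2004), repeated measurements as instruments (Carroll et al., 2006), and the recovery of covariances from distinct measurements (Yao et al., 2005). That random sampling can reveal what a regular grid conceals goes back to Shapiro and Silverman (1960).

## 2 Causal modelling of survival and a continuous-time mediator

### 2.1 Basic concepts

Individuals are followed over $(0,\tau]$. The treatment $A\in\{0,1\}$ is fixed at baseline, and $P_a$, $E_a$ refer to the arm $A=a$. The event time is $T$, with $T=\infty$ if no event occurs by $\tau$. The mediator $M(t)\in\mathbb R^p$ has left-continuous paths. Its coordinates may include several mediators, nonlinear terms and summaries of the past.

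The censoring time $R$ is independent of $(M,T)$ given $A$, and $P_a(R\ge\tau)>0$. We put $N(t)=1(T\le t,\,T\le R)$ and $Y(t)=1(T\ge t,\,R\ge t)$.

Everything may be read conditionally on baseline covariates. In a randomized trial one may instead include these as constant coordinates of $M$, which gives marginal effects.

### 2.2 Treatment separation and the mediational g-formula

Let $A^D$ be the direct component of treatment and $A^M$ the component acting on the mediator. We use the continuous-time form of the assumptions of Aalen et al. (2020).

- **A0.** Arm $a$ has the distribution that would arise under $\mathrm{do}(A^D=a,A^M=a)$.
- **A1.** Under $\mathrm{do}(A^D=a,A^M=a^*)$, the mediator path has a law $\Pi_{a^*}$ that does not depend on $a$.
- **A2.** Under the same intervention, $P(T>t\mid M)=\exp\{-\int_0^t\lambda_a(s,M)\,ds\}$. Here $\lambda_a\ge0$ is a predictable functional of the path that does not depend on $a^*$.

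The survival function under this intervention is

$$Q(t;a,a^*)=\int \exp\Big\{-\int_0^t\lambda_a(s,x)\,ds\Big\}\,\Pi_{a^*}(dx). \tag{1}$$

Continuing the path after death is only a mathematical device. On paths up to time $t$, the law $\Pi_a$ is a reweighting of the law among survivors:

$$S_{a,t}(dx):=P_a\big(M|_{(0,t]}\in dx,\ T>t\big)=\exp\Big\{-\int_0^t\lambda_a(s,x)\,ds\Big\}\Pi_a(dx). \tag{2}$$

For a mediator that changes only at fixed times, $\Pi_a$ is the product of its transition probabilities among survivors. Then (1) is the mediational g-formula of Aalen et al. (2020).

As in that paper, the survival direct and indirect effects are

$$SDE(t)=\frac{Q(t;1,0)}{Q(t;0,0)},\qquad SIE(t)=\frac{Q(t;1,1)}{Q(t;1,0)}.$$

The cumulative hazard effects are $CHDE=-\log SDE$ and $CHIE=-\log SIE$, with derivatives $HDE$ and $HIE$. Since $Q(t;a,a)$ is the survival curve of arm $a$, the only difficulty lies in $Q(t;1,0)$.

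## 3 Mediation analysis under the additive hazards model

### 3.1 A product formula with interaction

Let $Z(t)=(1,M(t)^\top)^\top$ and assume

$$\lambda_a(t,M)=\mu_a(t)+\beta_a(t)^\top M(t)=b_a(t)^\top Z(t), \tag{3}$$

with bounded measurable coefficients. Write $\alpha=\mu_1-\mu_0$ and $\delta=\beta_1-\beta_0$, so that $\delta$ is the interaction. Define

$$W(t)=\exp\Big\{-\int_0^t\big(\alpha(s)+\delta(s)^\top M(s)\big)ds\Big\},$$

$$m_a(t)=E_a[M(t)\mid T>t],\qquad m_W(t)=\frac{E_0[W(t)M(t)\mid T>t]}{E_0[W(t)\mid T>t]}.$$

**Theorem 1.** *Assume A0–A2, model (3), and $\int_0^\tau E_a|M(t)|\,dt<\infty$ for $a=0,1$. Then*

$$SDE(t)=E_0[W(t)\mid T>t], \tag{4}$$

*and, for almost every $t$,*

$$HIE(t)=\beta_1(t)^\top\{m_1(t)-m_W(t)\},\qquad HDE(t)=\alpha(t)+\beta_1(t)^\top m_W(t)-\beta_0(t)^\top m_0(t). \tag{5}$$

*Proof.* We have $e^{-\int_0^t\lambda_1}=W(t)e^{-\int_0^t\lambda_0}$. Hence (1) and (2) give $Q(t;1,0)=E_0[W(t)1(T>t)]$, which is (4). By Fubini's theorem,

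$$1-Q(t;a,a^*)=\int_0^t\!\int\lambda_a(s,x)\,e^{-\int_0^s\lambda_a}\,\Pi_{a^*}(dx)\,ds.$$

The hazard of $Q(\cdot\,;a,a^*)$ at $t$ is therefore $\mu_a+\beta_a^\top m$, where $m$ is the mean of $M(t)$ under the law proportional to $e^{-\int_0^t\lambda_a}\Pi_{a^*}$. This mean is $m_a$ when $a=a^*$, and $m_W$ when $(a,a^*)=(1,0)$. Subtraction gives (5). ∎

If $\delta=0$, then $W$ is deterministic and $m_W=m_0$. With $\beta=\beta_0=\beta_1$,

$$SDE(t)=\exp\Big\{-\int_0^t\alpha\,ds\Big\},\qquad SIE(t)=\exp\Big\{-\int_0^t\beta^\top(m_1-m_0)\,ds\Big\}. \tag{6}$$

In the linear model of Aalen et al. (2020), $m_1-m_0$ is the regression coefficient of the mediator on treatment, and (6) is their result. The same cancellation of an added treatment term appears in Mogensen et al. (2023). Representations of separable effects by weighting are familiar from Stensrud et al. (2022).

### 3.2 The same formula from sparse measurements

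The weight $W(t)$ involves the whole path, which is never observed. What we observe are measurements $\widetilde M_j$ at visit times $V_1<V_2<\cdots$, and possibly a baseline measurement.

From now on $M$ is bounded. Let $\mathcal G_0$ be generated by $A$, $T$, $R$, the entire path $M$ and any baseline measurement. Let $\mathcal G_t$ also contain the visits and measurements up to time $t$. We make the following assumptions.

- **B1.** Relative to $(\mathcal G_t)$, visits have intensity $Y(t)\nu(t)$. Here $\nu$ is a known predictable function of the observed history, bounded away from zero and infinity.
- **B2.** Given $\mathcal G_{t-}$ and a visit at $t$, the measurement has mean $M(t)$, and its tenth absolute moment is bounded by a constant.
- **B3.** Relative to the mediator history together with the observed history, $N$ has intensity $Y(t)\lambda_A(t,M)$.

Thus a high reading may trigger more frequent visits, and the error distribution may vary between individuals and over time. The expected number of visits does not grow with the sample size. Section 5.2 shows that $\nu$ need not be completely known.

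Define the observed $(1+p)$-dimensional process

$$X(t)=\Big(\int_0^tY(s)\,ds,\ \sum_{V_j\le t}\widetilde M_j/\nu(V_j)\Big).$$

By B1 and B2, its compensator is $\int_0^tY(s)Z(s)\,ds$. For a bounded deterministic function $f=(f_0,f_1)$ with $1+p$ coordinates, put

$$\widetilde W(t;f)=\exp\Big\{-\int_0^tf_0(s)\,ds\Big\}\prod_{V_j\le t}\Big\{1-\frac{f_1(V_j)^\top\widetilde M_j}{\nu(V_j)}\Big\}.$$

The Lemma in the Appendix shows that

$$E[\widetilde W(t;f)\mid\mathcal G_0]=\exp\Big\{-\int_0^tf(s)^\top Z(s)\,ds\Big\}\qquad\text{on }\{Y(t)=1\}. \tag{7}$$

This identity is exact, however rough the path and however few the visits. We write $\widetilde W(t)=\widetilde W(t;b_1-b_0)$.

**Theorem 2.** *Assume A0–A2, model (3), B1 and B2. Then*

$$SDE(t)=E_0\Big[\,e^{-\int_0^t\alpha\,ds}\prod_{V_j\le t}\Big\{1-\frac{\delta(V_j)^\top\widetilde M_j}{\nu(V_j)}\Big\}\ \Big|\ Y(t)=1\Big], \tag{8}$$

*and the means in (5) are given by*

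$$\binom{1}{m_a(t)}dt=\frac{E_a[dX(t)]}{E_a[Y(t)]},\qquad \binom{1}{m_W(t)}dt=\frac{E_0[\widetilde W(t-)\,dX(t)]}{E_0[\widetilde W(t)Y(t)]}. \tag{9}$$

*Assume also B3. Let $H(t)\in\mathbb R^{1+p}$ be a bounded predictable function of the observed history, and put $g_a(t)=E_a[Y(t)H(t)Z(t)^\top]$. Then*

$$E_a[H(t)\,dX(t)^\top]=g_a(t)\,dt,\qquad E_a[H(t)\,dN(t)]=g_a(t)b_a(t)\,dt. \tag{10}$$

*Proof.* The variables $Y(t)$ and $Z(t)$ are $\mathcal G_0$-measurable. By (7), we may replace $\widetilde W(t)$ by $W(t)$ in $E_0[\widetilde W(t)Y(t)]$ and in $E_0[\widetilde W(t)Y(t)Z(t)]$. Independent censoring then turns (4) into (8).

The integrands in (9) and (10) are predictable, and the Lemma provides integrability. We may therefore replace $dX$ by $YZ\,dt$ and, under B3, $dN$ by $YZ^\top b_a\,dt$. Since $\widetilde W(t-)=\widetilde W(t)$ almost surely at each fixed $t$, this gives (9) and (10). ∎

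Equation (10) is an instrumental variable regression of $dN$ on $dX$. It determines $b_a(t)$ wherever $g_a(t)$ is invertible. A natural instrument is $H=(1,\psi(\text{an earlier measurement}))$, with $\psi$ bounded. Invertibility then means that $\psi$ of that measurement and the current mediator have a nonsingular cross-covariance among those at risk. No error variance has to be supplied.

## 4 Identification under general visit schedules

### 4.1 Necessary and sufficient conditions

We now ask how much randomness in the visits is needed. In this section B1–B3 are not assumed. We also ignore censoring, since independent censoring can be removed by inverse probability weighting.

A *schedule* is a random finite set $\mathcal V=\{V_1<V_2<\cdots\}\subset(0,\tau)$ with known distribution, independent of $(A,M,T)$. The data are $A$, $T$ and the pairs $(V_j,\widetilde M_j)$ with $V_j<T$. Measurements are *exact* if $\widetilde M_j=M(V_j)$. They are *noisy* if all we know is that, for $V_j<T$,

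$$E[\widetilde M_j\mid A,M,T,\mathcal V,\widetilde M_1,\dots,\widetilde M_{j-1}]=M(V_j),$$

with bounded conditional variances.

We consider three classes of models satisfying A0–A2, all with bounded mediators and hazards.

- In the *additive class*, (3) holds and $\mathrm{Var}_a\{M(t)\mid T>t\}$ is nonsingular for almost every $t$ in both arms.
- The *no-interaction class* is the part of the additive class with $\delta=0$.
- In the *unrestricted class*, the hazards are arbitrary functionals of the history, and the overlap condition $\Pi_0\ll\Pi_1$ holds.

The effects are *identified* in a class if any two members with the same data distribution have the same $Q(\cdot\,;1,0)$. In the following conditions, intervals are nonempty open subintervals of $(0,\tau)$.

- **D1.** Every interval has positive probability of containing a visit.
- **D2.** Every interval has positive probability of containing at least two visits.
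- **D3.** For every finite family of disjoint intervals, there is positive probability that each contains a visit.

Clearly D3 implies D2, and D2 implies D1.

**Theorem 3.** *The direct and indirect effects are identified if and only if the schedule satisfies the condition in the table.*

| Class | Exact measurements | Noisy measurements |
|---|---|---|
| No interaction | D1 | D2 |
| Additive | D3 | D3 |
| Unrestricted | D3 | D3 |

A fixed grid satisfies none of the conditions. One uniformly distributed visit satisfies D1, and two independent ones satisfy D2. A Poisson process with positive rate satisfies D3. No schedule with a bounded number of visits satisfies D3.

### 4.2 Proof of sufficiency

*Step 1: Moments.* Fix an arm and put $F(u,t)=E_a[M(u)1(T>t)]$ for $u\le t$. Under D1, condition on the event that $(u-h,u)$ contains a scheduled visit. This event has known positive probability and does not alter the law of $(M,T)$. Multiply the first measurement in the interval by $1(T>t)$. The conditional mean of this product is determined by the data distribution. It tends to $F(u,t)$ as $h\downarrow0$, by left-continuity and bounded convergence.

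The matrix $E_a[M(u)M(u)^\top1(T>u)]$ is obtained in the same way. For exact measurements, use the outer product of the first measurement with itself. For noisy measurements, use D2 and the outer product of the first two measurements in the interval. Its conditional mean is $M(V_j)M(V_{j+1})^\top$.

*Step 2: Coefficients.* By A2,

$$F(u,u)-F(u,t)=\int_u^tE_a[M(u)\lambda_a(s,M)1(T>s)]\,ds.$$

Outside a null set of times $s$, the integrand is thus determined for all rational $u<s$. Letting $u\uparrow s$ determines $E_a[M(s)\lambda_a(s,M)1(T>s)]$. Moreover, $E_a[\lambda_a(s,M)1(T>s)]$ is the density of $T$. Under (3), both expectations in

$$E_a[Z(s)Z(s)^\top1(T>s)]\,b_a(s)=E_a[Z(s)\lambda_a(s,M)1(T>s)]$$

are now determined, and the matrix is nonsingular. Hence $b_a$ is determined almost everywhere. Together with (6), this proves sufficiency in the first row.

*Step 3: The law of the path.* Assume D3, and fix $s_1<\dots<s_k\le t$. For small $h$, the intervals $(s_i-h,s_i)$ are disjoint. By subdividing them, we see that with positive probability each contains at least $\ell$ scheduled visits. Condition on this event, and on $\{T>t\}$ average the first $\ell$ measurements in each interval.

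The $i$th average differs from $M(s_i)$ by at most $\sup_{s_i-h<v<s_i}|M(v)-M(s_i)|$ plus an average of $\ell$ martingale differences. The first term tends to zero as $h\downarrow0$, and the second has mean square $O(1/\ell)$. Passing to the limit against bounded Lipschitz test functions determines the law of $(M(s_1),\dots,M(s_k))$ on $\{T>t\}$. Thus all the measures $S_{a,t}$ in (2) are determined. In the additive class, Step 2 and (4) complete the proof.

*Step 4: Arbitrary hazards.* Let $B$ be a set of paths depending only on times up to $u$. For $t>u$,

$$S_{a,u}(B)-S_{a,t}(B)=\int_u^t\!\int_B\lambda_a(s,x)\,S_{a,s}(dx)\,ds.$$

The sets $(u,t]\times B$ form a $\pi$-system generating the predictable $\sigma$-field. On that $\sigma$-field, both $\lambda_a(s,x)S_{a,s}(dx)ds$ and $S_{a,s}(dx)ds$ are therefore determined, and so is their Radon–Nikodym derivative $\lambda_a$.

By (2), $S_{a,s}$ and $\Pi_a$ have the same null sets among events up to time $s$. So $\lambda_a$ is determined $ds\times\Pi_a$-almost everywhere, and (2) then determines $\Pi_a$. Since $\Pi_0\ll\Pi_1$, the functional $\lambda_1$ is also determined $ds\times\Pi_0$-almost everywhere. Formula (1) now gives $Q(\cdot\,;1,0)$. ∎

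### 4.3 Proof of necessity

We give scalar examples. For $p>1$, add independent random signs as coordinates that do not affect the hazard. All paths below are infinitely differentiable, so assuming smoothness would not help. Throughout, $U$ takes the values $\pm1$ with equal probability, independently of the other variables used to build the path.

*If D1 fails.* Let $I$ be an interval that is almost surely not visited. Take a smooth nonzero $\phi\ge0$ supported in $I$. For $\theta\in[0,1]$, put

$$M(t)=U+\theta A^M\phi(t),\qquad \lambda_a(t,M)=1+M(t)+(1-\theta)a\phi(t).$$

In arm $a$ the hazard is $1+U+a\phi(t)$, and every exact measurement equals $U$. The data distribution is therefore the same for all $\theta$. But (6) gives $CHDE(\tau)=(1-\theta)\int\phi$ and $CHIE(\tau)=\theta\int\phi$. The same data are compatible with every proportion mediated from zero to one.

*If D2 fails.* Let $I$ be an interval that almost surely contains at most one visit, and let $J\subset I$ be a closed interval of positive length. Choose smooth functions $\phi,\psi,w$ with values in $[0,1]$ such that:

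- $\phi=1$ on $J$ and $\phi=0$ outside $I$;
- $\psi$ vanishes exactly on $J$;
- $w$ is nonzero and supported in $J$.

Let $\xi$ and $\zeta$ be symmetric signs with $P(\xi=\zeta)=3/4$. In both arms, let $T$ have hazard $3+w(t)\zeta$ given $(U,\xi,\zeta)$. At a visit $v$, record $\psi(v)U+\phi(v)(\xi+A)$. We explain these data by two different models.

In the first, $M=\psi U+\phi(\xi+A^M)$ and the measurements are exact. The hazard given the path is $3+w(t)E[\zeta\mid\xi,T>t]$. As $\xi$ takes two values, this can be written as $\mu(t)+\beta(t)\xi$ with $|\beta|\le w$. Thus $\lambda_a=\mu+\beta(M-a)$, and $SDE(\tau)=\exp(\int\beta)\le\exp(\int w)$.

In the second, $M=\psi U+\phi(\zeta/2+A^M)$ and $\lambda_a=3+2w(M-a)$. The measurement error is $\phi(v)(\xi-\zeta/2)$. It is nonzero at no more than one visit, and it has the required conditional mean because $E[\xi\mid U,\zeta,T,\mathcal V]=\zeta/2$. Here $SDE(\tau)=\exp(2\int w)$.

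In both models the hazards are nonnegative under all four interventions, and $M(t)$ is nondegenerate at every $t$. Both belong to the no-interaction class, and their effects differ.

*If D3 fails.* Let $I_1,\dots,I_k$ be disjoint intervals that almost surely are not all visited. Take smooth nonzero functions $0\le\phi_j\le1$ supported in $I_j$, and put

$$M(t)=U+\sum_{j=1}^k\xi_j\phi_j(t),\qquad\lambda_0=2,\qquad\lambda_1=2+M(t). \tag{11}$$

Under $\Pi_1$, let $(\xi_1,\dots,\xi_k)$ be uniform on $\{-1,1\}^k$. Under $\Pi_0^\pm$, let it have density $1\pm\frac12\xi_1\cdots\xi_k$ relative to the uniform law. Measurements are exact. Both models belong to the additive class and to the unrestricted class.

The two models agree in arm 1. In arm 0, $T$ is independent of $M$, and the measurements involve at most $k-1$ of the signs. Any $k-1$ signs are uniform under both $\Pi_0^+$ and $\Pi_0^-$, so the data distributions agree there too. However, with $c_j=\int\phi_j>0$,

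$$Q^\pm(\tau;1,0)=e^{-2\tau}\cosh(\tau)\Big\{\prod_j\cosh c_j\pm\frac{(-1)^k}{2}\prod_j\sinh c_j\Big\},$$

and these two values differ. This completes the proof of Theorem 3. ∎

### 4.4 Special case: A fixed number of visits

With interaction, a bounded number of visits is never enough for identification. The remaining ambiguity can nevertheless be very small.

Consider the additive class with a scalar mediator taking values in $[0,1]$. Let the schedule consist of $k\ge2$ independent uniform visits, with noisy measurements. By Step 2, the coefficients are identified. Put $l=\int_0^\tau\min(\delta,0)\,ds$ and $L=\int_0^\tau|\delta|\,ds$. Let $e_k$ be the error of the best uniform approximation to $e^{-x}$ on $[l,l+L]$ by polynomials of degree at most $k$.

**Proposition 1.** *For two such models with the same data distribution, the values of $SDE(\tau)$ differ by at most*

$$2e^{-\int_0^\tau\alpha}\,e_k\ \le\ 4e^{-l-\int_0^\tau\alpha}\,\frac{(L/4)^{k+1}}{(k+1)!}.$$

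*The first bound is attained for any coefficients with $\beta_0=0$ and $\mu_0,\mu_1,\delta\ge0$.*

*Proof.* We may assume $L>0$. The variable $\Delta=\int_0^\tau\delta M\,ds$ lies in $[l,l+L]$. For $j\le k$, average $\prod_i\tau\delta(V_i)\widetilde M_i$ over all subsets of $j$ visits. On $\{T>\tau\}$, this average has conditional mean $\Delta^j$ given $(M,T)$. So $E_0[q(\Delta)\mid T>\tau]$ is identified for every polynomial $q$ of degree at most $k$, and (4) gives the first bound. The second follows by interpolating $e^{-x}$ at the Chebyshev nodes.

For attainment we use moment matching, as in Lepski et al. (1999). Now $l=0$. By the alternation theorem (Rivlin, 1969), the best approximation error takes the values $\pm e_k$ alternately at $k+2$ points of $[0,L]$. The divided difference on these points has alternating weights and annihilates polynomials of degree at most $k$. Its normalized positive and negative parts are probability measures $\rho_\pm$ with the same first $k$ moments and with $|\int e^{-x}d(\rho_+-\rho_-)|=2e_k$. Each has at least two atoms.

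In arm 0, let $M$ be constant in time with $LM\sim\rho_\pm$, and let the measurements be conditionally independent Bernoulli variables with mean $M$. Since $\beta_0=0$, the data distribution in this arm involves only the first $k$ moments of $M$. In arm 1, use one nondegenerate law for both models. Formula (4) gives equality in the first bound. ∎

For example, if $\alpha,\delta\ge0$ and $\int_0^\tau\delta\,ds\le1$, four visits determine $SDE(\tau)$ to within $3.3\times10^{-5}$.

### 4.5 Informative visits

Outside a trial, individuals may attend more often when their unobserved mediator is high. Let

$$\Xi(ds,dx)=\nu(s)\,\kappa_s(dx)\,ds$$

be a random measure on $\{s\le\tau:s<T\}\times\mathbb R^p$ with $\int(1+|x|)\,d\Xi<\infty$. Here $\nu(s)>0$, and $\kappa_s$ is a probability distribution with mean $M(s)$. Both $\nu$ and $\kappa$ are unknown. They may depend in any way on $A$, $M$, $T$ and further unobserved variables.

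**Theorem 4.** *Suppose that, given $(A,M,T,\Xi)$, the pairs $(V_j,\widetilde M_j)$ form a Poisson process with mean measure $\Xi$. Then the effects are identified in the additive class and in the unrestricted class.*

*Proof.* We use the classical argument that a Cox process determines the law of its directing measure (Kallenberg, 2002, Chapter 12). Take Borel sets $B_1,\dots,B_k$ and $f=\sum_iz_i1_{B_i}$, with $z_i\ge0$ and $\sum_iz_i\le1$. For bounded measurable $\varphi\ge0$,

$$E\Big[\varphi(A,T)\prod_j\{1-f(V_j,\widetilde M_j)\}\Big]=E\Big[\varphi(A,T)\exp\Big\{-\sum_iz_i\Xi(B_i)\Big\}\Big].$$

The left side is determined by the data distribution. The right side is a Laplace transform, and by analyticity it is determined by its values on an open set. Hence the joint law of $(A,T,\Xi)$ is determined. For $s\le\tau$ with $s<T$, left-continuity gives

$$M(s)=\lim_{h\downarrow0}\frac{\int_{(s-h,s)\times\mathbb R^p}x\,\Xi(du,dx)}{\Xi\{(s-h,s)\times\mathbb R^p\}}.$$

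So the measures $S_{a,t}$ are determined, and with them the moments of Step 1. Formula (4) and Steps 2 and 4 of Section 4.2 finish the proof. ∎

## 5 Estimation

### 5.1 Estimation of direct and indirect effects

We return to the setting of Theorem 2, including censoring. The arms are independent samples of sizes $n_0$ and $n_1$, with $n=n_0+n_1$ and $n_a/n\to\pi_a>0$. Let $\mathbb P_a$ denote the sample average in arm $a$. The procedure is as follows.

1. Divide $(0,\tau]$ into $K=\lceil n^{2/5}\rceil$ intervals $I_1,\dots,I_K$ of equal length $h$.

2. Solve the sample version of (10) in each arm and interval:
$$\hat b_a(s)=\Big(\mathbb P_a\int_{I_k}H\,dX^\top\Big)^{-1}\mathbb P_a\int_{I_k}H\,dN,\qquad s\in I_k.$$
If the matrix is singular, use zero.

3. Average the estimated weights over the control individuals still at risk:
$$\widehat{SDE}(t)=\frac{\mathbb P_0[Y(t)\widetilde W(t;\hat b_1-\hat b_0)]}{\mathbb P_0[Y(t)]}.$$

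4. With $\hat S_a$ the Kaplan–Meier estimator in arm $a$, put $\hat Q(t;1,0)=\hat S_0(t)\widehat{SDE}(t)$ and $\widehat{SIE}(t)=\hat S_1(t)/\hat Q(t;1,0)$. Cumulative hazard effects follow by taking minus the logarithm.

No trajectory is imputed and no Monte Carlo integration is needed.

### 5.2 Large sample properties

We use three regularity conditions.

- **E1.** The functions $b_0$ and $b_1$ are Lipschitz.
- **E2.** For some constant $c$, $E_0|M(s)-M(u)|\le c|s-u|^{1/2}$.
- **E3.** The matrices $g_a(s)$ are Hölder continuous of order $1/2$ and have bounded inverses.

Condition E2 allows bounded diffusions with bounded coefficients, and bounded jump processes with bounded jump rates. For fixed $t$, define

$$y(t)=E_0Y(t),\qquad r_t(s)=E_0[W(t)Z(s)\mid T>t],$$

$$\chi_a=\int_0^tr_t(s)^\top g_a(s)^{-1}H(s)\{dN(s)-b_a(s)^\top dX(s)\}.$$

**Theorem 5.** *Assume A0–A2, model (3), B1–B3 and E1–E3. For each $t\in(0,\tau]$,*

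$$\widehat{SDE}(t)-SDE(t)=\mathbb P_0\Big[\frac{Y(t)\{\widetilde W(t)-SDE(t)\}}{y(t)}+\chi_0\Big]-\mathbb P_1[\chi_1]+o_p(n^{-1/2}). \tag{12}$$

*The summands have mean zero and finite variance. Consequently, the estimators in Steps 3 and 4 are $\sqrt n$-consistent and jointly asymptotically normal at any finite set of times.*

The proof is in the Appendix. For a confidence interval, one may split each arm at random into a fixed number of equal groups and apply Student's interval to the group estimates. By (12), this is asymptotically exact whenever the limiting variance is positive.

The visit intensity need not be fully known. Suppose that it equals $Y(t)\nu_0(t)\nu(t)$, where $\nu$ is known and $\nu_0$ is an unknown deterministic function common to both arms. Assume that $\nu_0$ is Lipschitz and bounded away from zero. Regard $\nu_0M$ as the mediator, with measurements $\nu_0\widetilde M$ and coefficients $\beta_a/\nu_0$. This leaves the effects unchanged, and $\nu_0$ cancels from $X$ and $\widetilde W$. Theorem 5 therefore still holds for the procedure computed with $\nu$ alone. In particular, for Poisson visits with such an unknown rate one may simply set $\nu=1$.

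### 5.3 The need for a hazard model

Under D3, identification requires no hazard model. Uniformly accurate estimation does require some restriction.

**Proposition 2.** *For every schedule, every sample size and every estimator $\hat Q$, the supremum of $E|\hat Q-Q(\tau;1,0)|$ over the unrestricted class is at least $(1-e^{-\tau})/4$. This holds even with exact measurements.*

*Proof.* Use the two models in (11), with any $k$ disjoint intervals in $(0,\tau/2)$. Replace $\lambda_1$ by $(1+\xi_1\cdots\xi_k)1(t>\tau/2)$, which is predictable because the signs can be read from the path up to $\tau/2$. The product of the signs is positive with probability $3/4$ under $\Pi_0^+$ and $1/4$ under $\Pi_0^-$. The two values of $Q(\tau;1,0)$ thus differ by $d=(1-e^{-\tau})/2$.

The data distributions agree on schedules with fewer than $k$ visits. For $n$ individuals, their total variation distance is at most $nP(|\mathcal V|\ge k)$. Integrating the triangle inequality against the minimum of the two distributions shows that the larger risk is at least $\frac d2\{1-nP(|\mathcal V|\ge k)\}$. Now let $k\to\infty$. ∎

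## 6 Discussion

The product formula of dynamic path analysis does not need a linear model for the mediator, and after weighting it also holds with interaction. What matters is how the mediator is sampled. On a fixed grid, the decomposition of the total effect rests on an assumption about the path between visits. Randomizing the visit times replaces that assumption by a feature of the design.

The causal assumptions A0–A2 remain essential. They exclude unmeasured mediator–outcome confounding, and our explicit formulas exclude time-dependent confounders driven by $A^D$. If such confounders are measured at the visits, Step 3 of Section 4.2 still recovers their joint law with the mediator among survivors. The measurement errors must have conditional mean zero, so systematic error is not covered.

Theorem 5 is pointwise in time and makes no claim of efficiency. The weights can be variable when the interaction is large relative to the visit rate, and we have not examined finite-sample behaviour by simulation or on data. The optimal choice of instrument, and estimation under the informative visits of Theorem 4, remain open.

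## Appendix

Below, $c$ and $c'$ are constants that may change from line to line.

**Lemma.** *Assume B1 and B2. For each $c>0$ there is a $c'$ such that, for every interval $I$,*

$$E\prod_{V_j\in I}(1+c|\widetilde M_j|)^{10}\le e^{c'|I|}. \tag{13}$$

*Moreover, (7) holds for every bounded measurable deterministic $f$.*

*Proof.* Let $B(t)$ be the product in (13) restricted to $V_j\le t$. At a visit it increases by $B(t-)\{(1+c|\widetilde M_j|)^{10}-1\}$. By B1 and B2, its compensator grows at rate at most $c'B(t-)$ on $I$. Stop $B$ when it first exceeds $k$, apply Gronwall's inequality, and let $k\to\infty$. This proves (13).

Let $X_M$ denote the last $p$ coordinates of $X$, and put

$$D(t)=\exp\Big\{\int_0^tYf_1^\top M\,ds\Big\}\prod_{V_j\le t}\Big\{1-\frac{f_1(V_j)^\top\widetilde M_j}{\nu(V_j)}\Big\}.$$

The product rule gives

$$D(t)=1-\int_0^tD(s-)f_1(s)^\top\{dX_M(s)-Y(s)M(s)\,ds\}.$$

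So $D$ is a local $(\mathcal G_t)$-martingale. By (13) it is dominated by an integrable variable, and hence $E[D(t)\mid\mathcal G_0]=1$. The exponential factor is $\mathcal G_0$-measurable, and $Y=1$ on $(0,t]$ when $Y(t)=1$. This gives (7). ∎

**Proof of Theorem 5.** Put $\epsilon_n=n^{-13/50}$. Note that $h=O(\epsilon_n)$, and that both $\epsilon_n^2$ and $h^{3/2}$ are $o(n^{-1/2})$. A bar denotes averaging over the intervals $I_k$.

*Step 1: The coefficients.* Fix an arm and drop its index. Define

$$\hat G_k=h^{-1}\mathbb P\int_{I_k}H\,dX^\top,\qquad U_k=h^{-1}\mathbb P\int_{I_k}H\,(dN-\bar b_k^\top dX).$$

Then $\hat b_k-\bar b_k=\hat G_k^{-1}U_k$ whenever the inverse exists. By (10), $E\hat G_k=\bar g_k$, and by E3 these matrices have uniformly bounded inverses for large $n$. By (10), E1 and E3,

$$EU_k=h^{-1}\int_{I_k}(g-\bar g_k)(b-\bar b_k)\,ds=O(h^{3/2}) \tag{14}$$

uniformly in $k$.

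Each individual integral in $\hat G_k$ and $U_k$ is bounded by $c\{h+N(I_k)+\sum_{V_j\in I_k}|\widetilde M_j|\}$. Its second and tenth moments are $O(h)$. Indeed, the hazard is bounded, and (13) applies because

$$\Big(\sum_{V_j\in I_k}|\widetilde M_j|\Big)^q\le\prod_{V_j\in I_k}(1+|\widetilde M_j|)^{10}-1,\qquad q=2,10.$$

Rosenthal's (1970) inequality states that independent, identically distributed centred variables satisfy $E|\sum_1^n\eta_i|^{10}\le c\{(nE\eta_1^2)^5+nE|\eta_1|^{10}\}$. The centred tenth moments of $\hat G_k$ and $U_k$ are therefore $O\{(nh)^{-5}\}$. Since $K(nh)^{-5}=O(\epsilon_n^{10})$, a union bound gives

$$\max_k\big(|\hat G_k-\bar g_k|+|U_k|\big)=O_p(\epsilon_n).$$

Consequently, uniformly in $k$,

$$\hat b_k-\bar b_k=\bar g_k^{-1}U_k+O_p(\epsilon_n^2),\qquad\|\hat b-b\|_\infty=O_p(\epsilon_n). \tag{15}$$

*Step 2: A linear functional of the coefficients.* Put $\rho=r_t1_{(0,t]}$. By E2, $r_t$ is Hölder continuous of order $1/2$ on $(0,t]$. Hence

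$$\int\rho^\top(\bar b-b)\,ds=\int(\rho-\bar\rho)^\top(\bar b-b)\,ds=O(h^{3/2}),$$

where the interval containing $t$ contributes only $O(h^2)$. By (15),

$$\int\rho^\top(\hat b-\bar b)\,ds=\mathbb P\chi^{(n)}+O_p(\epsilon_n^2),\qquad \chi^{(n)}=\int\bar\rho^\top\bar g^{-1}H\,(dN-\bar b^\top dX).$$

By (14), $E\chi^{(n)}=O(h^{3/2})$. The deterministic factors in $\chi^{(n)}$ are uniformly bounded and converge at every $s\ne t$. The processes $N$ and $X$ have square integrable total variation, and almost surely no jump at $t$. Thus $\chi^{(n)}\to\chi_a$ in $L^2$, while $E_a\chi_a=0$ by (10). Chebyshev's inequality now gives

$$\int_0^tr_t^\top(\hat b_a-b_a)\,ds=\mathbb P_a\chi_a+o_p(n^{-1/2}). \tag{16}$$

*Step 3: Expansion of the weights.* Put $f=b_1-b_0$. For a function $v$ with $\|v\|_\infty=1$, the map $z\mapsto Y(t)\widetilde W(t;f+zv)$ is entire. On $|z|\le2$ it is bounded by $\Gamma=c\prod_j(1+c|\widetilde M_j|)$, which does not depend on $v$ and is square integrable by (13). Cauchy's estimates give, simultaneously for all $e$ with $\|e\|_\infty\le1$,

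$$\Big|Y(t)\widetilde W(t;f+e)-Y(t)\widetilde W(t;f)+\int e^\top d\Lambda\Big|\le\Gamma\|e\|_\infty^2. \tag{17}$$

Here $\Lambda$ is the random vector measure on $(0,t]$ obtained by differentiating the product. Its total variation is at most $c\Gamma$. Differentiating (7), with (17) justifying the interchange, shows that $E_0\Lambda(ds)=y(t)r_t(s)\,ds$.

Let $\hat f=\hat b_1-\hat b_0$ and $\Lambda_n=\mathbb P_0\Lambda-E_0\Lambda$. We claim that

$$\int(\hat f-f)^\top d\Lambda_n=o_p(n^{-1/2}). \tag{18}$$

The function $\bar f-f$ is deterministic and $O(h)$, so it contributes $O_p(hn^{-1/2})$. The function $\hat f-\bar f$ is constant on each $I_k$, so it contributes at most $\|\hat f-\bar f\|_\infty\sum_k|\Lambda_n(I_k)|$. By the Cauchy–Schwarz inequality,

$$E\sum_k|\Lambda_n(I_k)|\le\Big\{\frac K{n_0}\sum_kE_0|\Lambda(I_k)|^2\Big\}^{1/2}\le c\Big(\frac Kn\,E_0\Gamma^2\Big)^{1/2}=O(n^{-3/10}).$$

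Together with (15), this proves (18).

*Step 4: Conclusion.* Average (17) with $e=\hat f-f$, and use (15), (16) and (18). We obtain

$$\mathbb P_0[Y(t)\widetilde W(t;\hat f)]=\mathbb P_0[Y(t)\widetilde W(t)]-y(t)\{\mathbb P_1\chi_1-\mathbb P_0\chi_0\}+o_p(n^{-1/2}).$$

Subtract $SDE(t)\,\mathbb P_0Y(t)$ and divide by $\mathbb P_0Y(t)$, which converges to $y(t)>0$. This gives (12). The summands are centred by (8) and (10), and square integrable by (13).

The Kaplan–Meier estimator is asymptotically linear at times with a positive probability of being at risk (Andersen et al., 1993, Section IV.3). The remaining assertions follow from the central limit theorem and the delta method. ∎

## References

Aalen, O.O., Stensrud, M.J., Didelez, V., Daniel, R., Røysland, K. and Strohmaier, S. (2020) Time-dependent mediators in survival analysis: Modeling direct and indirect effects with the additive hazards model. *Biometrical Journal*, **62**, 532–549.

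Andersen, P.K., Borgan, Ø., Gill, R.D. and Keiding, N. (1993) *Statistical Models Based on Counting Processes*. Springer.

Beskos, A., Papaspiliopoulos, O., Roberts, G.O. and Fearnhead, P. (2006) Exact and computationally efficient likelihood-based estimation for discretely observed diffusion processes. *Journal of the Royal Statistical Society B*, **68**, 333–382.

Cao, H., Churpek, M.M., Zeng, D. and Fine, J.P. (2015) Analysis of the proportional hazards model with sparse longitudinal covariates. *Journal of the American Statistical Association*, **110**, 1187–1196.

Carroll, R.J., Ruppert, D., Stefanski, L.A. and Crainiceanu, C.M. (2006) *Measurement Error in Nonlinear Models*, 2nd edn. Chapman & Hall/CRC.

Denz, R. and Timmesfeld, N. (2026) Causal mediation analysis with a time-dependent mediator, time-dependent confounders and a time-to-event outcome: Revisiting the difference method. arXiv:2608.13094.

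Didelez, V. (2019) Defining causal mediation with a longitudinal mediator and a survival outcome. *Lifetime Data Analysis*, **25**, 593–610.

Fosen, J., Ferkingstad, E., Borgan, Ø. and Aalen, O.O. (2006) Dynamic path analysis – a new approach to analyzing time-dependent covariates. *Lifetime Data Analysis*, **12**, 143–167.

Kallenberg, O. (2002) *Foundations of Modern Probability*, 2nd edn. Springer.

Le Bourdonnec, K., Valeri, L. and Proust-Lima, C. (2024) Continuous-time mediation analysis for repeatedly measured mediators and outcomes. arXiv:2403.11017.

Lepski, O., Nemirovski, A. and Spokoiny, V. (1999) On estimation of the $L_r$ norm of a regression function. *Probability Theory and Related Fields*, **113**, 221–253.

Lin, H., Scharfstein, D.O. and Rosenheck, R.A. (2004) Analysis of longitudinal data with irregular, outcome-dependent follow-up. *Journal of the Royal Statistical Society B*, **66**, 791–813.

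Mogensen, S.W., Aalen, O.O. and Strohmaier, S. (2023) Time-dependent mediators in survival analysis: Graphical representation of causal assumptions. arXiv:2310.04709.

Pearl, J. (2001) Direct and indirect effects. In *Proceedings of the Seventeenth Conference on Uncertainty in Artificial Intelligence*, 411–420.

Rivlin, T.J. (1969) *An Introduction to the Approximation of Functions*. Blaisdell.

Robins, J.M. and Greenland, S. (1992) Identifiability and exchangeability for direct and indirect effects. *Epidemiology*, **3**, 143–155.

Robins, J.M. and Richardson, T.S. (2011) Alternative graphical causal models and the identification of direct effects. In *Causality and Psychopathology*, 103–158. Oxford University Press.

Rosenthal, H.P. (1970) On the subspaces of $L^p$ ($p>2$) spanned by sequences of independent random variables. *Israel Journal of Mathematics*, **8**, 273–303.

Shapiro, H.S. and Silverman, R.A. (1960) Alias-free sampling of random noise. *Journal of the Society for Industrial and Applied Mathematics*, **8**, 225–248.

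Stensrud, M.J., Young, J.G., Didelez, V., Robins, J.M. and Hernán, M.A. (2022) Separable effects for causal inference in the presence of competing events. *Journal of the American Statistical Association*, **117**, 175–183.

Strohmaier, S., Røysland, K., Hoff, R., Borgan, Ø., Pedersen, T.R. and Aalen, O.O. (2015) Dynamic path analysis – a useful tool to investigate mediation processes in clinical survival trials. *Statistics in Medicine*, **34**, 3866–3887.

Sun, Z., Cao, H. and Chen, L. (2022) Regression analysis of additive hazards model with sparse longitudinal covariates. *Lifetime Data Analysis*, **28**, 263–281.

Vansteelandt, S., Linder, M., Vandenberghe, S., Steen, J. and Madsen, J. (2019) Mediation analysis of time-to-event endpoints accounting for repeatedly measured mediators subject to time-varying confounding. *Statistics in Medicine*, **38**, 4828–4840.

Yao, F., Müller, H.-G. and Wang, J.-L. (2005) Functional data analysis for sparse longitudinal data. *Journal of the American Statistical Association*, **100**, 577–590.

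Zeng, S., Lange, E.C., Archie, E.A., Campos, F.A., Alberts, S.C. and Li, F. (2021) A causal mediation model for longitudinal mediators and survival outcomes with an application to animal behavior. arXiv:2104.08344.

Zheng, C. and Liu, L. (2022) Quantifying direct and indirect effect for longitudinal mediator and survival outcome using joint modeling approach. *Biometrics*, **78**, 1233–1243.
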